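\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Uniqueness of ground states for fractional NLS]{A Short Proof of the Uniqueness of Ground State Solutions for Non-autonomous Fractional NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hajaiej and Song proved that $(-\Delta)^su=\lambda u+h(|x|)|u|^{q-2}u$ has a unique positive ground state by reducing the question to the autonomous case. We give a simpler proof, which reduces it to a linear eigenvalue problem. One explicit function $k$ lies above all radially decreasing unit vectors of $H^s(\R^N)$. We replace $u^q$ by $k^{q-p}u^p$ and lower $p$ from $q$ to $2$. The a priori bound then becomes a pointwise inequality, and compactness follows from dominated convergence. Apart from textbook facts, the only input is the linear oscillation theorem of Frank, Lenzmann and Silvestre, which the original proof also uses. The autonomous case is obtained rather than assumed, and a restriction on $q$ is removed.
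\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In 1989, Kwong \cite{Kw} proved by ODE methods that $-\Delta u+u=u^{q-1}$ has only one positive radial solution vanishing at infinity. Frank and Lenzmann \cite{FL} in dimension one, and Frank, Lenzmann and Silvestre \cite{FLS} in all dimensions, proved the uniqueness of ground states for the fractional Laplacian by following a branch of solutions up to $s=1$, where Kwong's theorem applies. In 2022, Hajaiej and Song \cite{HS} added a second continuation and reached non-autonomous equations. Guo, Wu and Zhang \cite{GWZ} recently treated Hardy potentials, again by continuation to \cite{FLS}. The convexity method of Jiang, Zeng and Zhou \cite{JZZ} needs no continuation, but it concerns autonomous equations on the line and a restricted range of exponents.

Our aim is a simpler proof of the extension of \cite{FL,FLS} announced in the abstract of \cite{HS}, namely \cite[Theorem 5.16]{HS}. It concerns the equation
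\begin{equation}\label{eq}
(-\Delta)^su=\lambda u+h(|x|)|u|^{q-2}u,\qquad u\in H^s(\R^N),
\end{equation}
where $0<s\le1$, $\lambda<0$ and $2<q<2_s^*$. Here $2_s^*=2N/(N-2s)$ if $N>2s$, and $2_s^*=\infty$ otherwise. The weight satisfies

\smallskip
$(h_1)$ $h\in C^1[0,\infty)$ is positive, both $h$ and $rh'/h$ are non-increasing, and $\theta=\lim_{r\to\infty}rh'(r)/h(r)$ is finite.
\smallskip

\noindent A ground state is a minimizer of the action on the Nehari manifold. The theorem of Hajaiej and Song says that the positive ground state is unique if $N\ge2$ and $(N-2s)q<2(N+\theta)$, where for constant $h$ one must identify translates. Our main result, Theorem \ref{main}, gives this conclusion without these two restrictions.

There are two proofs in \cite{HS}. One sends $\lambda$ to $-\infty$, and the other deforms $h$ to $1$. Both use moving planes, regularity theory, the Pohozaev identity, a differential inequality to bound the branch, and a spectral argument to keep it positive. Both end by quoting the uniqueness theorem of \cite{FLS}, and so they also depend on the continuation in $s$ and on \cite{Kw}. Our proof uses none of these.

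Its starting point is that all nonnegative, radially decreasing unit vectors of $H^s$ lie below one explicit function $k\in L^q$. On these vectors we consider
\[
J_p(u)=\int_{\R^N}h\,k^q\Bigl(\frac uk\Bigr)^pdx,\qquad 2\le p\le q .
\]
The ground states correspond to the maximizers of $J_q$, and $J_2$ is a quadratic form. Since $u/k\le1$, the integrands have a common majorant, which gives compactness. For the same reason $J_p$ increases when $p$ decreases, which is the only a priori bound needed. The weights $hk^{q-p}$ keep the two monotonicity properties in $(h_1)$, which gives non-degeneracy. We follow the solutions by an iteration that preserves positivity and radial monotonicity, so these never have to be recovered. Two ground states would thus produce two normalized positive eigenfunctions of a linear problem, which is impossible.

Several ingredients come from earlier work. Continuation in the exponent towards a linear problem was used on bounded domains by Lin \cite{Lin}, and for the fractional Laplacian by Fall and Weth \cite{FW}, among others. The iteration is a variant of Petviashvili's method; see \cite{PS} for its local convergence and \cite{OSSS} for the monotonicity of an energy along it. The sign argument for non-degeneracy is that of \cite{CGNT,FL,FLS}, as adapted to weights in \cite[Lemma 5.13]{HS}. As in \cite{HS}, it rests on the linear oscillation theorem of \cite{FLS}, which we state in Proposition \ref{osc} and do not reprove. That theorem is extended to singular potentials by approximation in \cite{GWZ}, and we do the same. What we add is the deformation through $k$, and an arrangement of the proof that needs no regularity or decay theory.

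Section \ref{AF} contains the continuation principle, and Section \ref{frac} applies it to \eqref{eq}. These two sections form the whole proof. Section \ref{lim} is independent of them. It treats together the perturbative Theorems 4.1, 4.4 and 4.7 of \cite{HS}, which the introduction of that paper lists as main results. Appendix \ref{app} shows that for $q\ge3$ the continuation can be omitted altogether. The other results of \cite{HS}, such as those on potentials and on normalized solutions, are not revisited.

\section{\textbf{Abstract Framework for Global Uniqueness}}\label{AF}

Let $(K,d)$ be a complete metric space. For $p\in[2,q]$, let $T_p:K\to K$ and $J_p:K\to(0,\infty)$. Put $\mathcal F=\{(p,u):T_pu=u\}$, and let $\mathcal S\subset\mathcal F$. We make the following assumptions.

\smallskip
$(C_1)$ $T_pu$ and $J_p(u)$ are continuous in $(p,u)$.

$(C_2)$ $J_p(u)$ is non-increasing in $p$, and $J_p(T_pu)\ge J_p(u)$.

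$(C_3)$ The set $\{(p,u)\in\mathcal F:J_p(u)\ge c\}$ is compact for each $c>0$.

$(C_4)$ $T_2$ has at most one fixed point.

$(C_5)$ $\mathcal S$ is open and closed in $\mathcal F$. For each $(p,u)\in\mathcal S$ there are $\ell<1$ and a ball centered at $u$ on which $T_{\tilde p}$ is $\ell$-Lipschitz for all $\tilde p$ near $p$.

\begin{theorem}\label{abstract}
Under $(C_1)$--$(C_5)$, there is at most one $u$ with $(q,u)\in\mathcal S$.
\end{theorem}

\begin{proof}
Suppose there are two, and let $c$ be the smaller of their values of $J_q$. Let $\Lambda$ be the set of $p$ for which there are $u\ne v$ with
\[
(p,u),(p,v)\in\mathcal S,\qquad J_p(u)\ge c,\qquad J_p(v)\ge c .
\]
This set contains $q$, and it is closed. Indeed, by $(C_3)$ and $(C_5)$ we can pass to the limit along a subsequence. The two limits are distinct, because a ball on which a map is a strict contraction contains at most one of its fixed points.

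Let $p=\min\Lambda$, with $u,v$ as above. Then $p>2$ by $(C_4)$. Choose disjoint closed balls of radius $\varepsilon$ around $u$ and $v$ as in $(C_5)$, so small that all fixed points of $T_{\tilde p}$ in them give elements of $\mathcal S$ when $\tilde p$ is near $p$. For $\tilde p<p$ close to $p$ we have $d(T_{\tilde p}u,u)\le(1-\ell)\varepsilon$, so $T_{\tilde p}$ maps the first ball into itself. The iterates $T_{\tilde p}^nu$ converge to a fixed point $\tilde u$ in this ball, and $(C_2)$ gives
\[
J_{\tilde p}(\tilde u)\ge J_{\tilde p}(u)\ge J_p(u)\ge c .
\]
The same holds for $v$. Hence $\tilde p\in\Lambda$, a contradiction.
\end{proof}

\section{\textbf{Abstract Framework Near a Limit Equation}}\label{lim}

After the rescalings made in \cite[Section 4]{HS}, Theorems 4.1, 4.4 and 4.7 there concern functionals $\Psi_\varepsilon\in C^2(X,\R)$ on a Banach space $X$, with $\Psi_\varepsilon(0)=0$, and their limit $\Psi_0$. The small parameter $\varepsilon$ is $|\lambda|$ or $1/|\lambda|$. The nonzero critical points of $\Psi_\varepsilon$ lie in a natural constraint $\mathcal N_\varepsilon$. Ground states are those that attain $m(\varepsilon)=\inf_{\mathcal N_\varepsilon}\Psi_\varepsilon$, and they are assumed to exist. The hypotheses, as $\varepsilon\to0$, are these.

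\smallskip
$(L_1)$ $\Psi_0$ has a single ground state $w^*$, the operator $\Psi_0''(w^*)$ is invertible, and $\Psi_0$ satisfies $(PS)_c$ for $c\le m(0)$.

$(L_2)$ The ground states stay bounded, $\liminf m(\varepsilon)>0$, and $t_\varepsilon w^*\in\mathcal N_\varepsilon$ for some $t_\varepsilon\to1$.

$(L_3)$ $\Psi_\varepsilon\to\Psi_0$ and $\Psi_\varepsilon'\to\Psi_0'$ uniformly on bounded sets, and $\Psi_\varepsilon''(w)$ is continuous in $(\varepsilon,w)$ at $(0,w^*)$.
\smallskip

\noindent The first two are contained in $(A_1)$--$(A_5)$, or $(B_1)$--$(B_5)$, of \cite{HS}. No topology is specified there for the limits $(N_1)$, $(N_2)$ and $(G_1)$; condition $(L_3)$ is the sense in which the proofs use them. The following argument condenses those proofs, and we claim no new idea in it.

\begin{theorem}
Under $(L_1)$--$(L_3)$, the ground state of $\Psi_\varepsilon$ is unique and non-degenerate for small $\varepsilon$.
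\end{theorem}

\begin{proof}
We have $m(\varepsilon)\le\Psi_\varepsilon(t_\varepsilon w^*)\to m(0)$. Thus any sequence of ground states with $\varepsilon\to0$ contains a Palais--Smale sequence for $\Psi_0$ at a level in $(0,m(0)]$. A further subsequence converges to a nonzero critical point at that level, which can only be $w^*$. So all ground states tend to $w^*$. On a fixed small ball around $w^*$, and for small $\varepsilon$, the map $w\mapsto w-\Psi_0''(w^*)^{-1}\Psi_\varepsilon'(w)$ has derivative of norm at most $1/2$. Hence $\Psi_\varepsilon'$ has at most one zero in this ball, and $\Psi_\varepsilon''$ is invertible there.
\end{proof}

\section{\textbf{The Non-autonomous Fractional Scalar Field Equation}}\label{frac}

\subsection{The result and the tools}

Let $A=(-\Delta)^s-\lambda$. We equip the real space $W=H^s(\R^N)$ with the scalar product $\langle u,v\rangle=\int A^{1/2}u\,A^{1/2}v$ and its norm $\|\cdot\|$, and we write $W_{rad}$ for the radial subspace. A function is called \emph{decreasing} if it is nonnegative, radial and non-increasing in $r=|x|>0$. A prime on an exponent denotes its H\"older conjugate.

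Put $J(u)=\int h|u|^q$, so that the action is $\Phi(u)=\frac12\|u\|^2-\frac1qJ(u)$. The ray through a unit vector $u$ meets the Nehari manifold at
\begin{equation}\label{ray}
U=J(u)^{-1/(q-2)}u,\qquad\text{and}\qquad \Phi(U)=\Bigl(\frac12-\frac1q\Bigr)J(u)^{-2/(q-2)} .
\end{equation}
Thus ground states correspond to maximizers of $J$ on the unit sphere of $W$. The \emph{radial Morse index} of a solution $U$ is the largest dimension of a subspace of $W_{rad}$ on which $\Phi''(U)$ is negative definite.

\begin{theorem}\label{main}
Let $N\ge1$, $0<s\le1$, $\lambda<0$ and $2<q<2_s^*$, and assume $(h_1)$.

$(i)$ Equation \eqref{eq} has exactly one positive decreasing solution $U$ of radial Morse index one. It is non-degenerate in $W_{rad}$.

$(ii)$ If $h$ is not constant, the ground states in $H^s(\R^N)$ are $U$ and $-U$. If $h$ is constant, they are the translates of these two functions.
\end{theorem}

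We use three standard facts.

\smallskip
(a) Since $W\subset L^q$, the operator $A^{-1}$ is bounded from $L^{q'}$ to $W$, and $\langle A^{-1}f,v\rangle=\int fv$. It is the convolution with a positive, strictly decreasing kernel $G\in L^1$; by subordination, $G$ is a mixture of Gaussians.

(b) If $F\in L^1$ is strictly decreasing and $g\in L^{q'}\cup L^\infty$ is decreasing and not constant, then $F*g$ is positive and strictly decreasing. For the indicator $g$ of a ball this is seen by a reflection, and the layer cake formula gives the general case.

(c) Let $f^*$ be the symmetric decreasing rearrangement of $|f|$, where $f\in L^{q'}$. Then $\int f\,(G*f)\le\int f^*(G*f^*)$, with equality only if $f$ or $-f$ is a translate of $f^*$. This is the strict Riesz inequality \cite[Theorems 3.7 and 3.9]{LL}, together with $G>0$. Also, by the layer cake formula, $\int w\,(f^*)^a\le\int w|f|^a$ if $a>0$ and $w\ge0$ is radial and non-decreasing.
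\smallskip

The only other input is the following linear statement. It is Sturm's theorem for $s=1$, and \cite[Corollary 1 and Theorem 2]{FLS} for $s<1$.

\begin{proposition}\label{osc}
Let $V$ be bounded, Lipschitz, radial and non-decreasing. Suppose that $(-\Delta)^s+V$, acting on $L^2_{rad}(\R^N)$, has at least two eigenvalues below the essential spectrum, counted with multiplicity. Then the second one has an eigenfunction $\phi$ with $\phi\ge0$ for $r<R$ and $\phi\le0$ for $r>R$, for some $R>0$.
\end{proposition}

We shall verify $(C_1)$--$(C_5)$ and then deduce Theorem \ref{main}.

\subsection{The deformation}

Let $K=\{u\in W:\ \|u\|=1,\ u\text{ is decreasing}\}$, a closed subset of $W$. Fix $m\in(q,2_s^*)$. For $u\in K$ and $j\in\{2,m\}$, the Sobolev inequality gives $|B_r|\,u(r)^j\le\int u^j\le C$. Hence, for a suitable constant $C_0$,
\begin{equation}\label{envelope}
u(r)\le k(r):=\frac{C_0}{r^{N/2}+r^{N/m}}\qquad\text{for all }u\in K .
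\end{equation}
We have $k\in L^q(\R^N)$ because $2<q<m$. Moreover, $rk'/k$ decreases from $-N/m$ to $-N/2$. For $2\le p\le q$ and $u$ in the convex hull of $K$, define
\[
h_p=hk^{q-p},\qquad J_p(u)=\int h_p|u|^p,\qquad T_pu=\frac{A^{-1}(h_pu^{p-1})}{\|A^{-1}(h_pu^{p-1})\|}.
\]
Then $J_q=J$. By $(h_1)$, the weight $h_p$ is positive and decreasing, and $rh_p'/h_p$ is bounded and non-increasing. By \eqref{envelope}, with $0^0=1$,
\begin{equation}\label{dom}
h_pu^{p-j}=hk^{q-j}(u/k)^{p-j}\le h(0)k^{q-j}\in L^{q/(q-j)},\qquad j=0,1,2 .
\end{equation}
So by (a) and (b), $T_pu$ belongs to $K$ and is positive and strictly decreasing. An element $u\in K$ is a fixed point of $T_p$ exactly when
\begin{equation}\label{fix}
Au=\mu h_pu^{p-1},\qquad\mu=1/J_p(u).
\end{equation}

\begin{lemma}\label{compact}
$(C_1)$ and $(C_3)$ hold, and $J$ attains its supremum over $K$.
\end{lemma}

\begin{proof}
Let $p_n\to p$, $0\le u_n\le k$ and $u_n\to u$ a.e. By \eqref{dom} and dominated convergence,
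\begin{equation}\label{conv}
h_{p_n}u_n^{p_n-j}\to h_pu^{p-j}\quad\text{in }L^{q/(q-j)}
\end{equation}
for $j=0,1$, and also for $j=2$ if $u>0$. This gives $(C_1)$. By Helly's theorem, every sequence in $K$ has a subsequence that converges a.e. For fixed points with $J_{p_n}(u_n)\ge c$, \eqref{fix} and \eqref{conv} turn this into convergence in $W$, which gives $(C_3)$. For a maximizing sequence of $J$, the limit $u$ is decreasing, $\|u\|\le1$ and $J(u)=\sup_KJ$. By homogeneity $\|u\|=1$.
\end{proof}

\begin{lemma}\label{mono}
$(C_2)$ holds, and $\max_KJ$ is the maximum of $J$ on the unit sphere of $W$. Every maximizer on the sphere has the form $\pm v(\cdot-y)$ with a maximizer $v\in K$, and $y=0$ unless $h$ is constant.
\end{lemma}

\begin{proof}
$J_p(u)$ is non-increasing in $p$ because $u/k\le1$. Now let either $u\in K$, or $p=q$ and $u$ be any unit vector. Put $f=h_p|u|^{p-2}u$ and $v=A^{-1}f^*/\|A^{-1}f^*\|\in K$. The weight $h_p^{1-p'}$ is non-decreasing, so (c) and H\"older's inequality give
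\begin{align*}
J_p(u)=\langle A^{-1}f,u\rangle&\le\|A^{-1}f\|\le\|A^{-1}f^*\|=\int f^*v\\
&\le\Bigl(\int h_p^{1-p'}(f^*)^{p'}\Bigr)^{1/p'}J_p(v)^{1/p}\le J_p(u)^{1/p'}J_p(v)^{1/p}.
\end{align*}
Thus $J_p(u)\le J_p(v)$. Since $v=T_pu$ when $u\in K$, the first two assertions follow.

If $u$ maximizes $J$ on the sphere, so does $v$, and equality holds throughout. The first two equalities show that $u=\pm v(\cdot-y)$ for some $y$. If $h$ is not constant, then $J(v(\cdot-y))=(v^q*h)(y)$ is strictly decreasing in $|y|$ by (b), so $y=0$.
\end{proof}

\subsection{The non-degeneracy and the uniqueness}

For a decreasing $P\in L^{q/(q-2)}$, define $M_P\phi=A^{-1}(P\phi)$ on $W_{rad}$. Then
\[
\langle M_P\phi,\psi\rangle=\int P\phi\psi,\qquad\|M_P-M_{\tilde P}\|\le C\|P-\tilde P\|_{L^{q/(q-2)}} .
\]
So $M_P$ is self-adjoint and nonnegative. It is compact, by Rellich's theorem and approximation of $P$. We list its eigenvalues from the largest down, with multiplicity.

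\begin{lemma}\label{sign}
If the second eigenvalue of $M_P$ is $1$, then there are $\phi\ne0$ and $R\in[0,\infty]$ such that $M_P\phi=\phi$, $\phi\ge0$ for $r<R$, and $\phi\le0$ for $r>R$.
\end{lemma}

\begin{proof}
By truncation and mollification, choose decreasing $P_n\in C_c^\infty$ with $P_n\to P$ in $L^{q/(q-2)}$. The second eigenvalue $\nu_n$ of $M_{P_n}$ tends to $1$. The quadratic form of $A-P_n/\nu_n$ is nonpositive on a two-dimensional subspace of $W_{rad}$, and nonnegative on a subspace of codimension one. The essential spectrum of this operator is $[-\lambda,\infty)$, so its second radial eigenvalue is $0$. Proposition \ref{osc} gives unit vectors $\phi_n=\nu_n^{-1}M_{P_n}\phi_n$ with the required signs, for some radii $R_n$. Since $M_P$ is compact, a subsequence of $(\phi_n,R_n)$ converges in $W\times[0,\infty]$, and its limit has the stated properties.
\end{proof}

For $(p,u)\in\mathcal F$, put $P=(p-1)\mu h_pu^{p-2}$, with $\mu$ as in \eqref{fix}. Then $M_Pu=(p-1)u$. Let $\kappa(p,u)$ be the largest eigenvalue of $M_P$ on the orthogonal complement $u^\perp$ of $u$ in $W_{rad}$.

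\begin{lemma}\label{nondeg}
$(C_4)$ holds, and $\kappa(p,u)\ne1$ for every $(p,u)\in\mathcal F$.
\end{lemma}

\begin{proof}
Step 1: the case $p=2$. Suppose that $M_P\phi=\phi$ with $0\ne\phi\in u^\perp$. Then $\int Pu\phi=0$, so $\phi$ changes sign and $|\phi|<G*(P|\phi|)$. Multiplying by $Pu$ and using $G*(Pu)=u$, we get $\int Pu|\phi|<\int Pu|\phi|$, which is absurd. Hence $\ker(M_P-1)=\R u$ and $\kappa(2,u)\ne1$. Any fixed point $v$ of $T_2$ is an eigenfunction of $M_P$ with $\langle u,v\rangle=\int Puv>0$. Its eigenvalue is therefore $1$, and $v=u$.

\smallskip
Step 2: a dilation identity. Let $p>2$ and $M_P\phi=\phi$. We claim that
\begin{equation}\label{dil}
\int h_pu^{p-1}z\,\phi=0,\qquad\text{where}\quad z=2s+\frac{rh_p'}{h_p}+\frac{2s\lambda}{\mu h_pu^{p-2}} .
\end{equation}
For $1<t<2$, let $u_t(x)=u(tx)<u(x)$ and $d_t=(u_t-u)/(t-1)$. Rescaling \eqref{fix} gives $Ad_t=P_td_t+f_t$, where
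\[
P_t=\mu h_p\frac{u^{p-1}-u_t^{p-1}}{u-u_t},\qquad
f_t=\frac{t^{2s}-1}{t-1}\lambda u_t+\mu\frac{t^{2s}h_p(tr)-h_p(r)}{t-1}u_t^{p-1}.
\]
We have $0\le P_t\le P$ by convexity, and $|f_t|\le C(u+h_pu^{p-1})\in L^2+L^{q'}$ because $rh_p'/h_p$ is bounded. As $t\to1$, $P_t\to P$ and $f_t\to\mu h_pu^{p-1}z$ a.e.

Testing with $d_t$ gives $\|d_t\|^2\le\langle M_Pd_t,d_t\rangle+C\|d_t\|$. Suppose that $\|d_t\|\to\infty$ along a sequence $t\to1$. Since $d_t\to x\cdot\nabla u$ in distributions, the unit vectors $e_t=d_t/\|d_t\|$ tend weakly to $0$ in $W$. Compactness then gives $1\le\langle M_Pe_t,e_t\rangle+o(1)\to0$, which is absurd. So $d_t$ stays bounded in $W$. Testing with $\phi$, we obtain
\[
\Bigl|\int f_t\phi\Bigr|=\Bigl|\int(P-P_t)d_t\phi\Bigr|\le C\|P-P_t\|_{L^{q/(q-2)}}\to0,
\]
and \eqref{dil} follows by dominated convergence.

\smallskip
Step 3: the case $p>2$. If $\kappa(p,u)=1$, the first two eigenvalues of $M_P$ are $p-1$ and $1$. Take $\phi$ and $R$ from Lemma \ref{sign}. Then $\phi\in u^\perp$, that is, $\int h_pu^{p-1}\phi=0$. In particular $0<R<\infty$, and \eqref{dil} gives
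\[
\int h_pu^{p-1}\bigl(z-z(R)\bigr)\phi=0 .
\]
But $z(r)$ strictly decreases with $r$, because $\lambda<0$ and $h_pu^{p-2}$ is strictly decreasing. So the integrand is nonnegative and does not vanish a.e., a contradiction.
\end{proof}

\begin{lemma}\label{contract}
$(C_5)$ holds for $\mathcal S=\{(p,u)\in\mathcal F:\kappa(p,u)\le1\}$.
\end{lemma}

\begin{proof}
Let $\Pi_v$ be the orthogonal projection onto $v^\perp$. For $w$ in the convex hull of $K$, put
\[
D(p,w)=\frac{p-1}{\|A^{-1}(h_pw^{p-1})\|}\,\Pi_{T_pw}\,M_{h_pw^{p-2}} .
\]
By \eqref{dom} we may differentiate along a segment $w_t=(1-t)w_0+tw_1$ with $w_0,w_1\in K$, and we find $\frac d{dt}T_pw_t=D(p,w_t)(w_1-w_0)$.

At a point $(p,u)\in\mathcal F$ we have $D(p,u)=\Pi_uM_P$, whose norm is $\kappa(p,u)$. Since $u>0$, \eqref{conv} shows that $D$ is continuous in operator norm at this point. Thus $\kappa$ is continuous on $\mathcal F$. It omits the value $1$ by Lemma \ref{nondeg}, so $\mathcal S=\{\kappa<1\}$ is open and closed in $\mathcal F$. Near a point of $\mathcal S$ we have $\|D\|\le\ell$ for some $\ell<1$, and the mean value inequality gives the Lipschitz bound.
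\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Theorem \ref{abstract} and the lemmas above, $T_q$ has at most one fixed point $u$ with $\kappa(q,u)\le1$.

Let $u\in K$ maximize $J$ on the unit sphere; it exists by Lemmas \ref{compact} and \ref{mono}. Its Lagrange equation is \eqref{fix} with $p=q$. For a unit vector $\phi\in u^\perp$,
\[
0\ge\frac{d^2}{dt^2}J(u\cos t+\phi\sin t)\Big|_{t=0}=qJ(u)\bigl(\langle M_P\phi,\phi\rangle-1\bigr),
\]
so $\kappa(q,u)\le1$. Hence this fixed point exists and is the only maximizer in $K$.

Formula \eqref{ray} is a bijection between the fixed points $u$ of $T_q$ and the positive decreasing solutions $U$ of \eqref{eq}. On $W_{rad}$ we have $\Phi''(U)=1-M_P$, and $(1-M_P)u=(2-q)u$. So $U$ has radial Morse index one exactly when $\kappa(q,u)\le1$. In that case $\kappa(q,u)<1$ by Lemma \ref{nondeg}, and $1-M_P$ is invertible. This proves $(i)$, and $(ii)$ follows from Lemma \ref{mono}.
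\end{proof}

\appendix

\section{\textbf{A second proof of the uniqueness when $q\ge3$}}\label{app}

For $q\ge3$, two ground states can be compared directly. Combining a single intersection with a Pohozaev identity is a classical ODE argument, see for instance \cite{KT}. The second eigenvalue of a secant operator also appears in Lu's work \cite{Lu} on the Hardy--Littlewood--Sobolev inequality. Here the single intersection comes from the convexity of $t^{q-2}$, so this argument does not cover $q<3$.

\begin{proof}[\textbf{Second proof that $J$ has only one maximizer in $K$, for $q\ge3$}]
Let $u\ne v$ be two maximizers in $K$. They solve \eqref{fix} with $p=q$ and the same $\mu$. Denote their potentials $P$ by $P_u$ and $P_v$. Then $M_V(u-v)=u-v$, where
\[
V=(q-1)\mu h\int_0^1\bigl(tu+(1-t)v\bigr)^{q-2}dt
\]
is decreasing and satisfies $\mu hu^{q-2}<V\le\frac12(P_u+P_v)$. The lower bound gives $\langle M_Vu,u\rangle>1$, so the first eigenvalue of $M_V$ exceeds $1$. The upper bound, used on $u^\perp\cap v^\perp$, shows that the third is at most $\frac12(\kappa(q,u)+\kappa(q,v))$. This is less than $1$, by the second variation and Lemma \ref{nondeg}. So $1$ is the second eigenvalue, and it is simple. By Lemma \ref{sign}, after exchanging $u$ and $v$ if necessary, $u\ge v$ for $r<R$ and $u\le v$ for $r>R$. Since $\int h(u^q-v^q)=0$, we have $0<R<\infty$.

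The function $t\mapsto\mu J(u(\cdot/t))-\|u(\cdot/t)\|^q$ is maximal at $t=1$. Changing variables and differentiating in $t$, we get
\[
\mu\int rh'u^q+qs\lambda\int u^2=\frac q2(N-2s)-N .
\]
Subtracting the same identity for $v$ gives $\int h(u^q-v^q)z=0$, where now
\[
z=\mu\frac{rh'}h+2s\lambda\Bigl(h\int_0^1\bigl(tu^2+(1-t)v^2\bigr)^{\frac q2-1}dt\Bigr)^{-1}
\]
strictly decreases with $r$. Hence $\int h(u^q-v^q)(z-z(R))=0$. The integrand is nonnegative and does not vanish a.e., a contradiction.
\end{proof}

\end{document}
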